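\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bk{{\bf k}}
\def\hk{\hat{\bf k}}
\def\bv{{\bf v}}
\def\bu{{\bf u}}
\def\bn{{\bf n}}
\def\br{{\bf r}}
\def\er{{\bf e}_r}
\def\bE{{\bf E}}
\def\bB{{\bf B}}
\def\bA{{\bf A}}
\def\ini{{\rm in}}
\def\ImV{{\rm Im}\,V}

\title{Quarkonium damping in an unstable anisotropic QCD plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{The imaginary part of the heavy-quark potential in a collisionless
anisotropic plasma is known to first order in the anisotropy $\xi$. Beyond
that order the static expression diverges. We compute the damping of the
Wilson loop at finite time $t$, to order $g^2$ in the hard-loop theory, and
show that it is finite for every $\xi>-1$. Its short-distance logarithm is
given in closed form to all orders in $\xi$. For weak anisotropy we obtain
the complete term of order $\xi^2$ at any separation. It grows like
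$\log m_Dt$, so the first order is the last at which a static imaginary
potential exists. The higher terms which grow fastest with time are summed
into an entire function of $\xi(m_Dt)^{2/3}$, which connects Landau damping
to exponential Weibel growth. Lastly, we give the corresponding width of
the Coulomb ground state.}

\begin{document}
\maketitle

\section{The anisotropic QGP beyond linear order}

We begin with the damping of a static $Q\bar Q$ pair in a weakly coupled
plasma which may be far from isotropy. The partons have the
distribution~\cite{RS}
\be
f({\bf p})=f_{\rm iso}\Big(\sqrt{{\bf p}^2+\xi({\bf p}\cdot\bn)^2}\Big)~,
\qquad \xi>-1~.
\ee
Here $f_{\rm iso}$ is thermal, with temperature $T$ and Debye mass $m_D$.
Landau damping gives the potential an imaginary part~\cite{Laine}. The
correction of first order in $\xi$ was found in ref.~\cite{DGS} (see also
ref.~\cite{BLV}). At short distances~\cite{DGS,Dumitru},
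\be\label{linear}
\ImV=-\alpha_sC_FT\,\hat r^2\log\frac1{\hat r}
\left(\frac13-\xi\,\frac{3-\cos2\theta}{20}\right)~,
\ee
where $\hat r=m_Dr$ and $\theta$ is the angle between $\br$ and $\bn$.

Higher orders cannot be obtained in the same way. The static propagator is
known for all $\xi$, but it has a double pole at the edge of the band of
Weibel-unstable momenta, and its Fourier transform diverges~\cite{NGS}.
Recent work adds a model collision term~\cite{DTH,Haque}. This gives a
finite answer only if the collision rate is large enough to remove the
pole, above $0.19\,m_D$ at $\xi=1$.

Hauksson, Jeon and Gale traced such divergences to preparing an unstable
system in the infinite past, and studied time-dependent propagators at weak
anisotropy~\cite{HJG}. Mr\'owczy\'nski had formulated plasma fluctuations
as an initial value problem~\cite{Mrow}, a method since applied to the
momentum broadening of fast partons~\cite{qhat}. We take both ideas from
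these authors and apply them to the Wilson loop. The results which, to our
knowledge, are new are the finite all-orders potential
(\ref{ImVdef}), (\ref{Sigma}), (\ref{LL}), its explicit late-time form
(\ref{main}), and the width (\ref{width}). We work to order $g^2$ with
hard-loop resummation, at fixed $f({\bf p})$ and for $rT\gg1$. Unless shown
explicitly, $m_D=1$.

\subsection{The Wilson loop at finite time}

Let $N(\bv)$ be the color charge carried by partons of velocity $\bv$, and
let $\langle\cdots\rangle$ be the average over the unit vector $\bv$. For
each color and wave vector $\bk$ the linearized hard-loop equations
are~\cite{RS,BI}
\begin{gather}
\dot N+i\bk\cdot\bv\,N=\bu\cdot(\bE+\bv\times\bB)~,\notag\\
\dot\bE=i\bk\times\bB-\langle\bv N\rangle~,\qquad
\dot\bB=-i\bk\times\bE~,\label{vlasov}
\end{gather}
with the constraints $i\bk\cdot\bE=\langle N\rangle$ and $\bk\cdot\bB=0$.
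Integrating $-\partial f/\partial{\bf p}$ and the number fluctuation
$f(1\pm f)/T$ over $|{\bf p}|$ gives, respectively,
\be
\bu=\frac{\bv+\xi(\bv\cdot\bn)\bn}{[1+\xi(\bv\cdot\bn)^2]^2}~,\qquad
w=\frac1{[1+\xi(\bv\cdot\bn)^2]^{3/2}}~.
\ee
At time zero the variables are drawn from the Gaussian weight
\be\label{ens}
\exp\left(-\frac1{2T}\int\!\frac{d^3k}{(2\pi)^3}\,H\right)~,\qquad
H=|\bE|^2+|\bB|^2+\langle|N|^2/w\rangle~,
\ee
restricted to the constraints. For $\xi=0$ this is the equilibrium state.
We write $\|Y\|^2$ for the ensemble average of $|Y|^2/T$, with the momentum
delta function removed.

As in refs.~\cite{Laine,LPT} we set $\ImV=\partial_t\log|W|$, where $W$ is
the Wilson loop of size $r\times t$. To order $g^2$, $\log|W|$ is
$-g^2C_F/2$ times the variance of the electric flux through the loop. We
round the two ends of the loop by smearing the field in time with a smooth
$\chi\ge0$ of unit integral, supported in $(0,\delta)$, where
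$1/T\ll\delta<t$. The flux is then weighted by the convolution
$\eta=\chi*1_{[0,t]}$, and
\be\label{ImVdef}
\ImV(\br,t)=-\frac{g^2C_FT}{2}\,r^2\!\int\!\frac{d^3k}{(2\pi)^3}
\left[\frac{\sin(\bk\cdot\br/2)}{\bk\cdot\br/2}\right]^2
\partial_t\Sigma(t,\bk)~.
\ee
Here $\Sigma=\|Y\|^2$, $Y=\int ds\,\eta(s)\,\er\cdot\bE(s)$ and
$\er=\br/r$. The derivative is taken at fixed $\chi$.

Eqs.~(\ref{vlasov}) are solved by the Laplace transform
$\tilde\bE(z)=\int_0^\infty ds\,e^{izs}\bE(s)$. Eliminating $\tilde\bB$ and
$\tilde N$ gives
\begin{gather}
\tilde\bE=-i\Delta\left[z\bE^\ini-\bk\times\bB^\ini+
\Big\langle\bv\,\frac{\bu\cdot(\bv\times\bB^\ini)-izN^\ini}
{z-\bk\cdot\bv}\Big\rangle\right]~,\label{Esol}\\
(\Delta^{-1})^{ij}=(k^2-z^2)\delta^{ij}-k^ik^j+
\Big\langle v^iu^j+\frac{v^iv^j\,\bu\cdot\bk}{z-\bk\cdot\bv}\Big\rangle~,
\end{gather}
where $\Delta$ is the retarded hard-loop propagator~\cite{RS}. The
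equations of motion also imply
\be\label{energy}
\dot H=2\,{\rm Re}\,\big\langle N^*[(\bu-w\bv)\cdot\bE
+\bu\cdot(\bv\times\bB)]/w\big\rangle\le2K(\xi)H~,
\ee
with a constant $K$ that does not depend on $\bk$. Hence each component of
$\bE$ obeys $\|E^i(s)\|\le e^{Ks}$, and $\Delta$ is regular for
${\rm Im}\,z>K$.

Let $\int_z$ denote $\int dz/2\pi$ along a line ${\rm Im}\,z=\sigma$ above
all singularities, and let $\hat\eta(z)=\int ds\,e^{-izs}\eta(s)$. On this
line $\hat\eta$ falls off faster than any power of $|z|\delta$. With
${\bf Q}=-i\hat\eta\,\Delta\er$ we have
\[
Y=\int_z\hat\eta\,\er\cdot\tilde\bE
={\bf f}_E\cdot\bE^\ini+{\bf f}_B\cdot\bB^\ini+\langle f_NN^\ini\rangle~,
\]
where
\[
{\bf f}_E=\int_zz{\bf Q}~,\quad
{\bf f}_B=\int_z\Big[\bk\times{\bf Q}+\Big\langle
\frac{({\bf Q}\cdot\bv)\,\bu\times\bv}{z-\bk\cdot\bv}\Big\rangle\Big]~,\quad
f_N=\int_z\frac{-iz\,{\bf Q}\cdot\bv}{z-\bk\cdot\bv}~.
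\]
The average over (\ref{ens}) is then
\be\label{Sigma}
\Sigma=|{\bf f}_E|^2+|\hk\times{\bf f}_B|^2+\langle w|f_N|^2\rangle
-\frac{|i\bk\cdot{\bf f}_E+\langle wf_N\rangle|^2}{k^2+\langle w\rangle}~.
\ee
The last term comes from conditioning on Gauss' law. Eq.~(\ref{Sigma}) is
exact in $\xi$ and $t$. By (\ref{energy}), $\Sigma$ and $\partial_t\Sigma$
are bounded functions of $\bk$, so there is no pinch singularity.

\subsection{Imaginary part of the potential at any anisotropy}

The integral (\ref{ImVdef}) converges for every $\xi>-1$. At fixed $\xi$,
$t$ and $\chi$, and for $\hat r\to0$, it is
\begin{gather}
\ImV=-\alpha_sC_FT\,\hat r^2\left[\frac{w_0-w_2P_2(\cos\theta)}{3}\,
\log\frac1{\hat r}+{\cal O}(1)\right]~,\label{LL}\\
w_0=\frac1{\sqrt{1+\xi}}~,\qquad
w_2=\frac3{2\xi}\left(\frac{{\rm arsinh}\sqrt\xi}{\sqrt\xi}-w_0\right)
-\frac{w_0}2~.\notag
\end{gather}
Here $P_l$ is a Legendre polynomial. For small $\xi$ one has
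$w_0\simeq1-\xi/2$ and $w_2\simeq-\xi/5$, which reproduces
(\ref{linear}). That expression changes sign at large $\xi$, while the
coefficient in (\ref{LL}) is always positive. It is the coefficient
expected from unscreened Coulomb scattering; the point is that the
remainder is finite. Related logarithms for a single heavy quark were
obtained in ref.~\cite{Rom}, using the equilibrium relation between
fluctuation and dissipation. We do not assume that relation.

To derive (\ref{LL}) we pass to Coulomb gauge,
$\bE=-\dot\bA-i\bk\varphi$. Choose transverse unit vectors ${\bf e}_{1,2}$
with $\bn=\mu\hk+\bar\mu{\bf e}_1$ and $\bar\mu=\sqrt{1-\mu^2}$, and put
$\rho_L=\er\cdot\hk$, $\rho_a=\er\cdot{\bf e}_a$ for $a=1,2$. The variable
$N+\bu\cdot\bA$ streams freely apart from the source
$-i\bu\cdot\bk\,(\varphi-\bv\cdot\bA)$. The laws of Gauss and Amp\`ere
become
\begin{gather}
(k^2+\Pi_0)\tilde\varphi+\Pi_\times\tilde A_1=J_0~,\notag\\
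(k^2-z^2+\Pi_a)\tilde A_a-\delta_{a1}\Pi_\times\tilde\varphi=J_a~,
\label{coul}
\end{gather}
with self-energies that depend on $z/k$,
\[
\Pi_0=-\Big\langle\frac{\bu\cdot\bk}{z-\bk\cdot\bv}\Big\rangle~,\quad
\Pi_\times=\Big\langle\frac{v_1\,\bu\cdot\bk}{z-\bk\cdot\bv}\Big\rangle~,\quad
\Pi_a=\Big\langle v_au_a+\frac{v_a^2\,\bu\cdot\bk}{z-\bk\cdot\bv}\Big\rangle~.
\]
In the ensemble (\ref{ens}), $\|E_a^\ini\|=1$, $\|A_a^\ini\|=1/k$ and
$N^\ini=N^{\rm f}+wZ$. Here $N^{\rm f}$ is white noise in $\bv$ with
variance $Tw$. The single variable $Z$ implements Gauss' law and has
$\|Z\|^2=1/(k^2+\langle w\rangle)$. With $v_0\equiv1$ and $i=0,1,2$ the
sources are
\be\label{sources}
J_i=\tilde j_i+i\Big\langle\frac{v_i\,(wZ+\bu\cdot\bA^\ini)}
{z-\bk\cdot\bv}\Big\rangle-(E_i^\ini+izA_i^\ini)~,\qquad
j_i(s)=\langle v_iN^{\rm f}e^{-i\bk\cdot\bv s}\rangle~,
\ee
where the last bracket in $J_i$ is absent for $i=0$.

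Now let $k\to\infty$ at fixed $\sigma>K$. By (\ref{energy}) and the decay
of $\hat\eta$, the region $|z|>k/2$ contributes less than any power of
$1/k$. For $|z|\le k/2$ the self-energies are bounded,
$\|\tilde j_i\|={\cal O}(k^{-1/2})$, and the second term of (\ref{sources})
is ${\cal O}(k^{-2})$. Eq.~(\ref{coul}) then gives
$\tilde\varphi=\tilde j_0/k^2+{\cal O}(k^{-4})$. The transverse part of
$\tilde\bE$ is the vacuum solution up to ${\cal O}(|z|k^{-5/2})$, and the
vacuum solution is suppressed by $\hat\eta(\pm k)$. Therefore
\[
Y=\frac{\rho_L}{ik}\,\langle N^{\rm f}\,\hat\eta(\bk\cdot\bv)\rangle
+{\cal O}(k^{-5/2})~,
\]
and the same estimate holds after differentiating in $t$. The rising and
falling edges of $\eta$ do not overlap, so
\be\label{moments}
\partial_t\int\frac{d\omega}{2\pi}\,\omega^l\,|\hat\eta(\omega)|^2
=\delta_{l0}~,\qquad l=0,1,2,\dots~.
\ee
It follows that
\[
\partial_t\Sigma=\frac{2\pi\rho_L^2}{k^3}\,
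\langle w\,\delta(\hk\cdot\bv)\rangle+{\cal O}(k^{-4})~.
\]
Thus (\ref{ImVdef}) converges, and only the first term produces
$\log(1/\hat r)$. The average of $\rho_L^2\,\delta(\hk\cdot\bv)$ over $\hk$
is $[1-(\bv\cdot\er)^2]/4$. The coefficient of the logarithm is therefore
$\frac12\langle w[1-(\bv\cdot\er)^2]\rangle$. This is (\ref{LL}), with
$w_l=\langle wP_l(\bv\cdot\bn)\rangle$.

\section{The weakly anisotropic plasma at late times}

We now take $\xi$ small and go beyond the logarithm, allowing $t$ to be as
long as several growth times of the instability. Precisely, we let
$t\to\infty$ with $\hat r$ and $\delta/t$ fixed and with
\be
X=\frac{\xi}{k_t^2}~,\qquad k_t=\left(\frac{\pi}{4m_Dt}\right)^{1/3}~,
\ee
bounded. Then, for any $\varepsilon>0$,
\begin{align}
-\frac{\ImV}{\alpha_sC_FT}={}&\phi_0+\xi\phi_1+\xi^2\phi_2
+\hat r^2\left[\xi^2\Lambda(\theta)\log\frac1{k_t}
+k_t^4\,\Psi(X,\theta)\right]\notag\\
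&+{\cal O}(t^{-2+\varepsilon})+{\cal O}(k_t^4\,\delta/t)~.\label{main}
\end{align}
For $X$ of order one the first error is of order $\xi^3$, up to the factor
$t^\varepsilon$. The second is the effect of rounding the loop and vanishes
as $\delta/t\to0$.

With $\langle\cdots\rangle_{\hk}$ the average over directions of $\bk$, the
coefficient of the logarithm is
\be\label{Lambda}
\Lambda(\theta)=\frac{\pi^2}{32}\,\langle\mu^2\bar\mu^2\rho_L^2\rangle_{\hk}
=\frac{\pi^2(5+\cos2\theta)}{3360}~.
\ee
The time-independent terms are
\be\label{phin}
\phi_l=\lim_{k_1\to0}\left[2\int_{k_1}^\infty\!dk\,k\,
\big\langle(1-\cos\bk\cdot\br)\,d_l\big\rangle_{\hk}
+\delta_{l2}\,\hat r^2\Lambda\log k_1\right]~,
\ee
where, with $U=1+k^2$, $\beta_1=\mu^2-\frac23$ and
$\beta_2=\frac35-2\mu^2+\frac43\mu^4$,
\begin{align}
d_0&=\frac1{U^2}~,\qquad
d_1=-\frac{3\bar\mu^2}{4U^2}-\frac{2\beta_1}{U^3}~,\label{dl}\\
d_2&=\frac{45\bar\mu^4}{64U^2}+\frac{3\bar\mu^2\beta_1-4\beta_2}{2U^3}
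+\frac{3\beta_1^2}{U^4}+\frac{\pi^2\mu^2\bar\mu^2}{16}
\left(\frac2{k^2U^3}+\frac1{2k^4U^2}\right).\notag
\end{align}
The functions $\phi_0$ and $\phi_1$ are those of refs.~\cite{Laine}
and~\cite{DGS}. The scaling function is
\be\label{Psi}
\Psi=\Big\langle\frac8{\pi^2}\sum_a\rho_a^2I_T(Xc_a)
+X\mu\bar\mu\rho_1\rho_LI_\times(Xc_1)
+\frac{\pi^2}{32}X^2\mu^2\bar\mu^2\rho_L^2I_L(Xc_1)\Big\rangle_{\hk}~,
\ee
with $c_1=(1-2\mu^2)/3$, $c_2=-\mu^2/3$ and the entire functions
\begin{align}
I_T(y)&=\frac19\sum_{l\ge0}\frac{(-y)^l}{l!}\,
\Gamma\Big(\frac{l+1}3\Big)\Big(1-2l+3l\,4^{(l-2)/3}\Big)~,\notag\\
I_\times(y)&=\frac y3\log2+\frac y6\sum_{l\ge1}\frac{(-y)^l}{l!}\,
\Gamma\Big(\frac l3\Big)\big(4^{l/3}-1\big)~,\label{series}\\
I_L(y)&=\frac{\gamma_E}3+\frac16\sum_{l\ge1}\frac{(-y)^l}{l!}\,
\Gamma\Big(\frac l3\Big)\,\frac{3l\,4^{l/3}-4l-3}{2l-3}~.\notag
\end{align}
The terms $I_T$ and $I_\times$ involve the transverse electric field. They
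are of the same order as the rest, and cannot be obtained from the $00$
component of the Coulomb-gauge propagator.

For $|X|\ll1$ the square bracket in (\ref{main}) is
\begin{align}
&\frac{16\,\Gamma(\frac13)}{27\pi^2}\,k_t^4
-\xi\,k_t^2\,\frac{16\,\Gamma(\frac23)}{135\pi^2}
\big(3\cdot4^{-1/3}-1\big)P_2\notag\\
&+\xi^2\left[\frac\Lambda3\log\frac{4e^{\gamma_E}m_Dt}{\pi}
+\frac8{243\pi^2}+\Big(\frac{176}{8505\pi^2}+\frac{2\log2}{945}\Big)P_2\right]
+{\cal O}(\xi^3t^{2/3})~,\label{early}
\end{align}
where $P_l=P_l(\cos\theta)$. The terms of order $\xi^0$ and $\xi^1$ die out
with time, which justifies the static treatment at those orders. The term
of order $\xi^2$ grows, because $\Lambda>0$ for every $\theta$.

In the opposite limit $X\to+\infty$, Laplace's method applies to the
integrals (\ref{Iint}) below. For $\theta\neq0,\pi$ the leading term comes
from the $e^{-2\ell}$ part of $I_T$, near $q=\sqrt X/3$ and
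$\hk=\pm\bn$. It gives
\be
k_t^4\,\Psi\simeq\frac{\xi^2\sin^2\theta}{27\sqrt3}\,
\frac{e^{2\gamma t}}{(\pi\gamma t)^{3/2}}~,\qquad
\gamma=\frac{8\,\xi^{3/2}}{27\pi}\,m_D~.
\ee
In an oblate plasma the instability thus acts mainly on pairs aligned
transverse to the beam.

The three subsections below derive (\ref{main}). The letters $c$, $C$, $C'$
denote positive constants.

\subsection{A bound on the propagator}

We first need to lower the contour to $\sigma\sim1/t$, for which
(\ref{energy}) is too crude. Define the real symmetric matrix
\[
R^{ij}(x)=\frac1x\,\big\langle v^iv^j\,\bu\cdot\hk\;
\delta(x-\hk\cdot\bv)\big\rangle~.
\]
Since $\bu$ is odd in $\bv$, the average is odd in $x$, and $R$ is smooth.
In the basis $(\hk,{\bf e}_1,{\bf e}_2)$,
\[
\frac{\Delta^{-1}}z=\frac{{\rm diag}(0,\,k^2+m_1^2,\,k^2+m_2^2)}z-z
+\int_{-1}^1dx\,\frac{R(x)}{z-kx}~,
\]
where $m_a^2=\Pi_a|_{z=0}={\cal O}(\xi)$. For a complex unit vector
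${\bf b}$ and ${\rm Im}\,z=\sigma$ this gives
\be\label{imag}
-\frac1\sigma\,{\rm Im}\,\frac{{\bf b}^\dagger\Delta^{-1}{\bf b}}z
=1+\sum_a\frac{(k^2+m_a^2)|b_a|^2}{|z|^2}
+\int_{-1}^1dx\,\frac{{\bf b}^\dagger R\,{\bf b}}{|z-kx|^2}~.
\ee

At $\xi=0$, $R$ equals $R_0=\frac14{\rm diag}(2x^2,1-x^2,1-x^2)$. For small
$\xi$ each diagonal entry acquires a factor $1+{\cal O}(\xi)$. The only
off-diagonal entry is $R_{L1}={\cal O}(\xi\sqrt{1-x^2})$. Completing the
square,
\[
R\ge\tfrac12R_0-C\xi^2\,\Theta(C|\xi|-|x|)~.
\]
The negative piece contributes no less than $-2C^2|\xi|^3/\sigma^2$ to
(\ref{imag}). This exceeds $-1/2$ if $\sigma\ge C'|\xi|^{3/2}$ with $C'$
large.

A term of the sum in (\ref{imag}) can be negative only if $k^2\le C|\xi|$,
and it is then at least $-C|\xi||b_a|^2/|z|^2$. The transverse entries of
$R_0/4$ contribute at least $c|b_a|^2/[|z|(|z|+k)]$, which outweighs it for
small $\xi$ and large $C'$. The remaining $R_0/4$ contributes at least
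$1/[12(|z|+k)^2]$. Hence the matrix norm of $\Delta$ obeys
\be\label{bound}
|\Delta|\le\frac{\min\{2,\,12(|z|+k)^2\}}{|z|\,\sigma}
\qquad{\rm for}\quad\sigma\ge C'|\xi|^{3/2}~.
\ee

Since $X$ is bounded, we may now take $\sigma$ to be a large constant times
$1/t$. On this line $\|\tilde\bE\|$ is bounded by powers of $t$, $k$ and
$|z|$, while $\hat\eta$ falls off faster than any power of $|z|t$. Below,
$\lesssim$ allows for constants and for factors $t^{C\varepsilon}$. Only
$|z|\lesssim1/t$ matters, and an error in $\tilde\bE$ carries over with the
same size to $Y$ and to $t\,\partial_tY$.

The bound also disposes of the momenta $k<k_t^{5/2}$. For these
$|\Delta|\lesssim k_t^{-1}$, and the bracket in (\ref{Esol}) has norm
$\lesssim1+|\xi|t\lesssim k_t^{-1}$. Then
$|\partial_t\Sigma|\lesssim k_t^{-4}/t$. Multiplied by the phase space
$k_t^{15/2}$, this is smaller than $t^{-2}$.

\subsection{Static modes}

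Next, let $k\ge k_1=k_t^{1-\varepsilon}$, so that $k^2\gg|\xi|$. Averages
over the azimuth $\psi$ of $\bv$ around $\hk$ are analytic in
$x=\hk\cdot\bv$. The self-energies and the coefficients in (\ref{sources})
therefore continue analytically from the upper half plane to $|z|\le k/2$.
There
\[
\Pi_0=1+{\cal O}(\xi,z/k)~,\qquad \Pi_a={\cal O}(\xi,z/k)~,\qquad
\Pi_\times={\cal O}(\xi)~.
\]
The solution of (\ref{coul}) thus has analytic coefficients for
$|z|<\omega_k=c\min(k,k^3)$.

We replace these coefficients by Taylor polynomials in $z$. At high enough
order the error is smaller than any given power of $1/(t\omega_k)$. Since
$t\omega_k\ge ct^\varepsilon$, and $\omega_k$ grows at large $k$, it is
negligible after integration over $\bk$. A polynomial times $E_a^\ini$,
$A_a^\ini$ or $Z$ yields derivatives of $\eta$ at $s=0$, and these vanish.

What remains is the response to the stationary noise $j_i$. Its spectrum is
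smooth near $\omega=0$, so by (\ref{moments}) only its value at zero
frequency enters $\partial_t\Sigma$. That value is diagonal in $i$ and
equals $\pi n_i/k$, with $n_i=2\langle wv_i^2\,\delta(x)\rangle$. Writing
$\Pi_0=m_\beta^2$ and $\Pi_\times=-im_\delta^2$ at $z=0$, we find
\be\label{static}
\partial_t\Sigma=\pi k\rho_L^2\,d~,\qquad
d=\frac{n_0(k^2+m_1^2)^2+n_1m_\delta^4}
{[(k^2+m_\beta^2)(k^2+m_1^2)-m_\delta^4]^2}~.
\ee
This is the static expression whose double pole was found in
ref.~\cite{NGS}. We use it only for $k\ge k_1$, away from the pole.

Inserting $\bv\cdot\bn=\mu x+\bar\mu\sqrt{1-x^2}\cos\psi$ and expanding
$\bu$ and $w$ gives
\begin{gather*}
m_\beta^2=1+\xi\beta_1+\xi^2\beta_2+{\cal O}(\xi^3)~,\qquad
m_a^2=\xi c_a+{\cal O}(\xi^2)~,\qquad
m_\delta^2=\frac\pi4\xi\mu\bar\mu+{\cal O}(\xi^2)~,\\
n_0=1-\frac34\xi\bar\mu^2+\frac{45}{64}\xi^2\bar\mu^4+{\cal O}(\xi^3)~,\qquad
n_{1,2}=\frac12+{\cal O}(\xi)~.
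\end{gather*}
Uniformly for $k\ge k_1$, therefore,
\be\label{outer}
d=d_0+\xi d_1+\xi^2d_2+\frac{\pi^2}{32}\xi^2\mu^2\bar\mu^2
\left[\frac1{(k^2+\xi c_1)^2}-\frac1{k^4}\right]
+{\cal O}\Big(\frac{\xi^3}{k^4}\Big)~.
\ee
The contribution of these momenta to the left side of (\ref{main}) is
$2\int_{k_1}^\infty dk\,k\,\langle(1-\cos\bk\cdot\br)\,d\rangle_{\hk}$. The
remainder in (\ref{outer}) adds ${\cal O}(\xi^3\log t)\lesssim t^{-2}$.
With the same error, $1-\cos\bk\cdot\br$ may be replaced by
$(\bk\cdot\br)^2/2$ in the term with the square bracket. The $k^{-4}$ term
of $d_2$ produces $-\xi^2\hat r^2\Lambda\log k_1$.

\subsection{Slow magnetic modes}

It remains to treat $k_t^{5/2}\le k\le k_1$. Here $\vartheta=1/(kt)$ is
small, and $|\xi|$, $k^2$ and $|z|/k$ are all $\lesssim\vartheta$. Up to
relative errors $\lesssim\vartheta$,
\[
k^2+\Pi_0=1~,\qquad
k^2-z^2+\Pi_a=\frac\pi{4k}(\lambda_a-iz)~,\qquad
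\lambda_a=\frac{4k}\pi(k^2+\xi c_a)~.
\]
We have used $|\lambda_a-iz|\ge\sigma/2$, which holds by our choice of
$\sigma$. Also, $\Pi_\times=-i\pi\xi\mu\bar\mu/4$ with an error
$\lesssim|\xi|\vartheta$. Its contribution $\Pi_\times^2$ to the
determinant of (\ref{coul}) is of relative size $\vartheta$.

The sources have norm $\lesssim k^{-2}$. With errors
$\lesssim\vartheta/k^2$ they are $J_0=\tilde j_0$ and
$J_a=\tilde j_a+\pi A_a^\ini/4k$, where the term in $Z$ is now included in
$\tilde j_i$. The covariance of $\tilde j_i(z)$ and $\tilde j_{i'}(z')^*$,
divided by $T$, is
\begin{align*}
&\Big\langle\frac{wv_iv_{i'}}{(z-\bk\cdot\bv)(z'^*-\bk\cdot\bv)}\Big\rangle
+{\cal O}(k^{-2})\\
&\qquad=\frac\pi k\,{\rm diag}\Big(1,\frac12,\frac12\Big)_{ii'}\,
\frac i{z-z'^*}+{\cal O}(k^{-2}t^{C\varepsilon})~.
\end{align*}
The leading term is the covariance of white noise. In this approximation
(\ref{coul}) is the Langevin system
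\be\label{langevin}
\dot A_a=-\lambda_aA_a+\frac{4k}\pi j_a~,\qquad
\bE=-\dot\bA+(\nu A_1-ikj_0)\hk~,\qquad
\nu=\frac\pi4\xi k\mu\bar\mu~.
\ee
Overdamped motion of soft magnetic fields is familiar from
equilibrium~\cite{ASY}, and the scales $k\sim|\xi|^{1/2}$ and
$\lambda_a\sim|\xi|^{3/2}$ are those of the weak Weibel
instability~\cite{KM}. The term $\nu A_1$ is what spoils the static limit:
in an anisotropic plasma a slow magnetic field induces a longitudinal
electric field.

Each $J_i$ enters $\tilde\bE$ with a coefficient $\lesssim k$. Thus
$\|\tilde\bE\|\lesssim1/k$, and the approximations above change its
covariance by $\lesssim\vartheta/k^2$. The error in $\partial_t\Sigma$ is
$\lesssim1/(k^3t^2)$, which integrates to $\lesssim t^{-2}$. The factor in
square brackets in (\ref{ImVdef}) may be set to one with the same accuracy.

Define $G_a(s)=(1-e^{-\lambda_as})/\lambda_a$ and
$\Omega_a=\rho_a\lambda_a+\delta_{a1}\rho_L\nu$. For $\delta\to0$ the
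solution of (\ref{langevin}) is
\[
Y=-ik\rho_L\!\int_0^t\!ds\,j_0+\sum_a\Big\{\Omega_aG_a(t)A_a^\ini
+\frac{4k}\pi\int_0^t\!ds\,[\Omega_aG_a(t-s)-\rho_a]\,j_a(s)\Big\}~.
\]
All the random variables in it are independent, so
\be\label{inner}
\partial_t\Sigma=\pi k\rho_L^2+\sum_a\left[
\frac{2\Omega_a^2G_ae^{-\lambda_at}}{k^2}
+\frac{8k}\pi(\Omega_aG_a-\rho_a)^2\right]~,
\ee
with $G_a=G_a(t)$. The double pole $1/\lambda_1^2$ of the static theory has
become $(1-e^{-\lambda_1t})^2/\lambda_1^2$, which is regular. Keeping
$\delta$ adds terms of relative order $\delta/t$. Each carries a factor
$e^{-\lambda_a(t-\delta)}$, and together they give the second error in
(\ref{main}). The expression (\ref{inner}) is ${\cal O}(k_t)$ for small
$k$, so its integral may be extended down to $k=0$.

The first term of (\ref{inner}) supplies the part of $\phi_0$ with
$k<k_1$. The corresponding parts of $\xi\phi_1$ and of the subtracted
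$\xi^2\phi_2$ are $\lesssim t^{-2}$. In the other terms put $k=qk_t$ and
$y=Xc_a$, so that
\[
\lambda_at=\ell\equiv q^3+yq~,\qquad
\nu t=\frac{\pi^2}{16}\,qX\mu\bar\mu~.
\]
Collecting the terms in $\rho_a^2$, $\rho_1\rho_L$ and $\rho_L^2$ gives the
structure (\ref{Psi}), with $h=(1-e^{-\ell})/\ell$ and
\begin{align}
I_T&=\int_0^\infty\!dq\,q\,\big[(q^2+y)e^{-\ell}-ye^{-2\ell}\big]~,\qquad
I_\times=y\int_0^\infty\!dq\,q^2he^{-\ell}~,\notag\\
I_L&=\lim_{q_1\to\infty}\left[\int_0^{q_1}\!dq\,q^2\,
\big(q^3h^2+he^{-\ell}\big)-\log q_1\right]~.\label{Iint}
\end{align}

The present region extends only to $q_1=k_1/k_t$. Beyond that point the
exponentials are negligible, and the missing tail of $I_L$ is exactly the
integral of the square bracket in (\ref{outer}). The subtracted logarithm
gives $\xi^2\hat r^2\Lambda\log(k_1/k_t)$. The dependence on $k_1$ thus
cancels between the two regions, and we arrive at (\ref{main}).

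The series (\ref{series}) follow from
\[
he^{-\ell}=\int_1^2ds\,e^{-s\ell}~,\qquad
h^2=\int_0^2ds\,\min(s,2-s)\,e^{-s\ell}~,
\]
by expanding $e^{-syq}$ and integrating each term over $q$. At $y=0$ the
integrand of $I_L$ is $(1-e^{-q^3})/q$, which gives $\gamma_E/3$. For the
averages in (\ref{Lambda}) and (\ref{early}) we used that, after averaging
over the azimuth of $\hk$ around $\bn$,
\begin{gather*}
\rho_L^2\to\mu^2\cos^2\theta+\tfrac12\bar\mu^2\sin^2\theta~,\qquad
\rho_1^2\to\bar\mu^2\cos^2\theta+\tfrac12\mu^2\sin^2\theta~,\\
\rho_2^2\to\tfrac12\sin^2\theta~,\qquad
\rho_1\rho_L\to\mu\bar\mu P_2(\cos\theta)~.
\end{gather*}

To this accuracy the initial transverse fields enter only through the term
of (\ref{inner}) that is proportional to $1/k^2$. Changing their spectra by
a relative amount ${\cal O}(\xi)$, for instance to match the anisotropic
occupation of hard gluons, leaves (\ref{main}) unchanged.

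\section{The quarkonium width}

As in ref.~\cite{Dumitru}, we define the width as the matrix element
$\Gamma=-\langle\psi|\ImV|\psi\rangle$ in an unperturbed Coulomb state. For
orbital angular momentum $L$ with projection $L_z$ on $\bn$,
eq.~(\ref{LL}) gives, at leading logarithmic accuracy,
\be
\frac{\Gamma(\xi)}{\Gamma(0)}
=w_0-w_2\,\frac{L(L+1)-3L_z^2}{(2L-1)(2L+3)}~.
\ee
For $S$ states the factor $1-\xi/2$ of refs.~\cite{DGS,Dumitru} is replaced
by $1/\sqrt{1+\xi}$. At $\xi=1$ the width falls by 29\% rather than 50\%.

At weak anisotropy the constant under the logarithm is fixed as well. Put
$b=\hat r|\rho_L|$. For small $b$, the integral
$2\int dk\,k\,(1-\cos kb)/U^l$ equals $b^2[\log(1/b)+1-\gamma_E]$, $b^2/4$
and $b^2/12$ for $l=2,3,4$. The last term of $d_2$ leaves the finite part
$\hat r^2\Lambda/2$. Averaging over $\hk$ with the addition theorem,
\[
\frac{\phi_2}{\hat r^2}\to\Big(\frac18-\frac{P_2}{14}\Big)
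\Big(\log\frac1{\hat r}+1-\gamma_E\Big)-\frac1{72}
+\frac{197}{3780}P_2-\frac3{980}P_4+\frac\Lambda2~.
\]
The coefficient of the logarithm agrees with the $\xi^2$ term of
(\ref{LL}).

For the ground state no short-distance expansion is needed. Let
$\zeta=\kappa^2$ with $\kappa=m_D/(\alpha_sC_FM_Q)$. The expectation value
of $\cos\bk\cdot\br$ is $(1+\zeta k^2)^{-2}$, and that of $\hat r^2$ is
$12\zeta$. Eq.~(\ref{main}) then gives
\begin{align}
\Gamma=\frac{T\,m_D^2}{\alpha_sC_FM_Q^2}\bigg\{&
\Big(1-\frac\xi2+\frac{3\xi^2}8\Big)F
-\Big(\frac\xi3-\frac{13\xi^2}{30}\Big)\zeta F'
+\frac{\xi^2}{10}\,\zeta^2F''\notag\\
&+\frac{\pi^2\xi^2}{120}\Big(F_\times+2\log\frac1{k_t}\Big)
+12\,k_t^4\,\bar\Psi(X)\bigg\}~.\label{width}
\end{align}
Here $\bar\Psi$ is the average of $\Psi$ over the directions of $\br$, and
\begin{gather*}
F(\zeta)=\frac{1-(2-\zeta)^2-2\log\zeta}{(1-\zeta)^3}~,\\
F_\times(\zeta)=\zeta F'-\frac32F-\log\zeta-\frac12
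-\frac{(2-\zeta)\log\zeta+1-\zeta}{(1-\zeta)^2}~.
\end{gather*}
The function $F$ is the isotropic result of ref.~\cite{Dumitru}.

To check (\ref{width}), note that the average of $d_0+\xi d_1+\xi^2d_2$
over $\hk$ is
\begin{align*}
&\frac{1-\xi/2+3\xi^2/8}{U^2}+\frac{2\xi/3-13\xi^2/15}{U^3}
+\frac{3\xi^2}{5U^4}\\
&\qquad+\frac{\pi^2\xi^2}{120}\left(\frac1{2k^4}+\frac1{k^2U}
-\frac3{2U^2}-\frac2{U^3}\right)~.
\end{align*}
This is to be integrated with the measure $dk^2\,[1-(1+\zeta k^2)^{-2}]$.
The terms $U^{-2}$, $U^{-3}$ and $U^{-4}$ give $\zeta F$, $-\zeta^2F'/2$
and $\zeta^3F''/6$. The last bracket gives $\zeta(F_\times-2\log k_1)$.

For $\kappa\ll1$ and $|X|\ll1$ the curly bracket in (\ref{width}) reduces
to
\begin{align}
&\Big(1-\frac\xi2+\frac{3\xi^2}8\Big)\Big(4\log\frac1\kappa-3\Big)
+\frac{2\xi}3+\frac{64\,\Gamma(\frac13)}{9\pi^2}\,k_t^4\notag\\
&+\xi^2\left[-\frac23+\frac{\pi^2}{120}+\frac{32}{81\pi^2}
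+\frac{\pi^2}{180}\log\frac{4e^{\gamma_E}m_Dt}{\pi}\right]~.
\end{align}
The growing logarithm has the small coefficient $\pi^2/180\approx0.055$.
Hence, although the static expression is infinite, its actual effect on the
width is modest until $t$ approaches the growth time
$1/\gamma\approx10.6\,\xi^{-3/2}/m_D$.

These results have two limitations. First, like the earlier widths,
(\ref{width}) neglects the energy gap between the singlet and octet states.
We expect that gap to cut off the time-dependent terms once $t$ exceeds its
inverse. Second, we have worked to order $g^2$ at fixed $m_Dt$. A rough
estimate, $gA\sim k$, suggests that non-Abelian interactions of the growing
modes set in at $e^{2\gamma t}\sim\sqrt\xi/g$, so that the exponential
regime requires $\xi\gg g^2$. The saturation of the instability, collisions
and the expansion of the plasma have not been treated here.

\end{document}
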